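\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\sfq}{\mathsf q}
\def\d{\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
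\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\begin{document}

\title[Flat F-manifolds in higher genus]{Flat F-manifolds in higher genus without semisimplicity or invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arsie, Buryak, Lorenzoni and Rossi proved that a semisimple flat F-manifold, together with any vector $G_0$ in its tangent algebra at the origin, comes from an F-cohomological field theory. We extend this theorem to non-semisimple points. If the spectrum of the flat F-manifold is smooth, we show that an F-CohFT exists exactly when $G_0$ lies in the socle of the algebra. For an arbitrary flat F-manifold, we give a necessary and sufficient condition for every $G_0$ to occur. We also prove that, on curves of compact type, every F-CohFT is a Givental transform of a direct sum indexed by the local factors of the algebra, with no assumption on $G_0$. This yields a reconstruction theorem for semisimple homogeneous F-CohFTs with non-invertible $G_0$, under a nonresonance condition, and a formula on compact type for the whole extended $r$-spin theory.
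\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

The work of Givental \cite{Giv01} and Teleman \cite{Tel12} answers two questions about a semisimple Frobenius manifold. It shows that the manifold is the genus $0$ part of a cohomological field theory (CohFT), and it describes all such CohFTs: they are obtained from a topological field theory by the action of a loop group.

Without a metric, Frobenius manifolds become flat F-manifolds, and CohFTs become the F-CohFTs of Buryak and Rossi \cite{BR21}. The degree $0$ part of an F-CohFT is not determined in genus $0$. It also depends on a vector $G_0$, read off from $\oM_{1,1}$, in the tangent algebra $A$ at the origin of the flat F-manifold. The main theorem of Arsie, Buryak, Lorenzoni and Rossi \cite[Theorem~4.9]{ABLR23} answers the first question when $A$ is semisimple: every $G_0$ occurs. Borot, Ragni and Rossi \cite{BRR26} recently answered the second question on curves of compact type when $G_0$ is invertible.

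Each of these hypotheses excludes natural cases.
\begin{itemize}
\item {\it Caustics}. The flat F-manifolds of singularity theory are not semisimple at the origin, and the formula of \cite{ABLR23} is defined only off their caustic.
\item {\it Homogeneous theories}. A semisimple homogeneous flat F-manifold has a tuple of conformal dimensions $-2\delta_1,\ldots,-2\delta_N$. Unless they all coincide, no homogeneous F-CohFT over it has an invertible $G_0$. The extended $r$-spin theory is an example.
\end{itemize}
In this paper, we study both questions without these hypotheses. The results are arranged as follows.

In Section~\ref{section:genus 0}, we describe the Givental group action by gauge transformations of the deformed connection. We use this to bring a flat F-manifold to a product indexed by the local factors of $A$, and to find a normal form when its spectrum is smooth. The spectrum is the finite cover formed by the characters of the tangent algebras. It is unramified precisely over the semisimple points, so smoothness is a weakening of semisimplicity.

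In Section~\ref{section:compact type}, we prove that an F-CohFT whose genus $0$ part is a product is a direct sum on curves of compact type (Theorem~\ref{theorem:decomposition}). The proof rests on one relation coming from the universal Jacobian. In particular, for every $G_0$, the theories on compact type over a semisimple flat F-manifold of dimension $N$ correspond bijectively to $N$-tuples of theories of rank $1$.

Section~\ref{section:existence} contains our main result (Theorem~\ref{theorem:smooth}): a flat F-manifold with smooth spectrum and a vector $G_0$ come from an F-CohFT if and only if $G_0$ is annihilated by all nilpotent elements of $A$. For semisimple $A$ the condition is empty, and we recover the theorem of \cite{ABLR23}. We also determine all flat F-manifolds for which every $G_0$ occurs (Theorem~\ref{theorem:arbitrary}). They are those for which $A$ lifts to an algebra of horizontal endomorphisms of the deformed connection.

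In Section~\ref{section:homogeneous}, we show that a semisimple homogeneous F-CohFT of conformal dimension $\gamma$ is given on compact type by the formula of \cite{ABLR23}, provided that no $\gamma+2\delta_i$ is a rational number strictly between $0$ and $2$ (Theorem~\ref{theorem:homogeneous}). A refinement of this statement applies to the extended $r$-spin theory for every $r$.

Several of our tools come from earlier work. The gauge theoretic view of genus $0$ goes back to Barannikov \cite{Bar01}. The block decomposition of the connection is a classical technique; compare \cite[Theorem~2.11]{Her02} and \cite{HYZZ24}. Our normal form adapts the uniqueness of simple modules along a smooth Lagrangian in microlocal analysis \cite{SKK73}. To cross the caustic we follow the codimension one strategy of Milanov \cite{Mil14} and use a local theorem of Janda \cite{Jan18}. One implication in Theorem~\ref{theorem:arbitrary} is a direct consequence of \cite{BRR26}. That paper also computes the extended $r$-spin classes with all insertions in the extended direction. Finally, the restriction to compact type in our classification results is necessary, as the examples in \cite[Section~4.4.1]{ABLR23} and \cite{BGU24} show.

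Two cases remain open: nonzero nilpotent $G_0$ over a general singular spectrum, and theories of rank $1$ with $G_0=0$. We state them at the end of the paper.

\section{Flat F-manifolds around an arbitrary point}\label{section:genus 0}

In this section, we simplify a flat F-manifold by the Givental group action. Only genus $0$ is involved.

\subsection{Flat F-manifolds and gauge transformations}

Let $V=\mbC^N$, with basis $e_1,\ldots,e_N$, and $K=\mbC[[t^1,\ldots,t^N]]$. We sum over repeated Greek indices. A {\it flat F-manifold} $M$ is given by a vector potential $(F^1,\ldots,F^N)\in K^N$ such that the product $e_\beta\circ_te_\gamma:=\d_\beta\d_\gamma F^\alpha\,e_\alpha$ is associative and has a constant unit $e\in V$. Let $C_\alpha$ be the operator $e_\alpha\circ_t$ and $C:=C_\alpha dt^\alpha$. Then $M$ is the same thing as an $\End(V)$-valued one-form satisfying
$$
dC=0,\qquad C\wedge C=0,\qquad Ce=e_\alpha dt^\alpha.
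$$
We write $A:=(V,\circ_0)$, and we call $M$ {\it constant} if $\circ_t=\circ_0$. The {\it deformed connection} $C-zd$ is the system of commuting operators $D_\alpha:=C_\alpha-z\d_\alpha$ on $V[[t,z]]$. Define $S\in\Id+z^{-1}\End(V)[z^{-1}][[t]]$ by
$$
dS=-z^{-1}SC,\qquad S|_{t=0}=\Id.
$$

Let $\mcG$ be the group of invertible elements of $\End(V)[[z]]$, and $\mcG_+$ the subgroup given by $R(0)=\Id$. By \cite[Proposition~2.14]{ABLR23}, the ancestor cone $\mcC$ of $M$ consists of the vectors $S\,zq(z)$, where $q\in V[[z]]$ and $q(0)$ lies in the formal neighbourhood of $-e$. For $R\in\mcG$, the flat F-manifold $R.M$ is the one with cone $R\mcC$ and unit $R(0)e$.

\begin{lemma}\label{lemma:gauge}
Let $M,M'$ be flat F-manifolds with units $e,e'$, and let $R\in\mcG$ satisfy $R(0)e=e'$. Then $M'=R.M$ if and only if there are a formal change of coordinates $t'=\varphi(t)$, $\varphi(0)=0$, and a series $Q\in\End(V)[[t,z]]$ such that
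\begin{equation}\label{eq:gauge}
Q\,(C-zd)=(\varphi^*C'-zd)\,Q,\qquad Q|_{t=0}=R.
\end{equation}
\end{lemma}
\begin{proof}
Working order by order in $t$, we find a unique factorization $RS=\widetilde SQ$ with $\widetilde S\in\Id+z^{-1}\End(V)[z^{-1}][[t]]$, $Q\in\End(V)[[t,z]]$ and $Q|_{t=0}=R$. The form
$$
\widetilde C:=-z\widetilde S^{-1}d\widetilde S=QCQ^{-1}+z\,dQ\cdot Q^{-1}
$$
contains neither positive nor negative powers of $z$. The Maurer--Cartan equation then gives $d\widetilde C=0$ and $\widetilde C\wedge\widetilde C=0$. Define $\widetilde\varphi$ by $d\widetilde\varphi=\widetilde Ce'$ and $\widetilde\varphi(0)=0$. Its differential at the origin is $R(0)$, so it is a change of coordinates. In the new coordinates, $\widetilde C$ defines a flat F-manifold with unit $e'$. Since $RS\,zq=\widetilde S\,z(Qq)$, this manifold is $R.M$, and \eqref{eq:gauge} holds for it.

Conversely, \eqref{eq:gauge} implies that $RSQ^{-1}$ and $\varphi^*S'$ solve the same initial value problem. By uniqueness of the factorization, $\varphi^*C'=\widetilde C$. Applying both sides to $e'$ gives $\varphi=\widetilde\varphi$, so $M'=R.M$.
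\end{proof}

Setting $t=z=0$ in \eqref{eq:gauge}, we see that $R(0)$ is an isomorphism of algebras $A\to A'$.

\subsection{Horizontal endomorphisms}

\begin{definition}
A horizontal endomorphism of $M$ is a series $X\in\End(V)[[t,z]]$ commuting with the deformed connection, that is, $z\,dX=[C,X]$. These series form an algebra $\mcE(M)$.
\end{definition}

The operator $X|_{z=0}$ commutes with every $C_\alpha$, so it is the multiplication by the vector field $X|_{z=0}\,e$. Hence we have a homomorphism of algebras
$$
\sigma\colon\mcE(M)\to A,\qquad X\mapsto X|_{t=z=0}\,e.
$$
For $R\in\mcG_+$, conjugation by the series $Q$ of Lemma~\ref{lemma:gauge} identifies $\mcE(M)$ with $\mcE(R.M)$ and preserves $\sigma$.

Let $p_a$ be the primitive idempotents of $A$, and let $P_a$ be the operator $p_a\circ_0$. The algebras $A_a:=P_aA$ are local.

\begin{proposition}\label{proposition:idempotents}
There are orthogonal idempotents $X_a\in\mcE(M)$ with $\sum X_a=\Id$ and $\sigma(X_a)=p_a$. If $M$ is convergent, their coefficients in $z$ are holomorphic on a common neighbourhood of the origin.
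\end{proposition}
\begin{proof}
By Hensel's lemma, the $p_a$ extend to orthogonal idempotent vector fields $p_a(t)$. Conjugation by $\sum_aP_a\,C(p_a(t))$ turns the deformed connection into $B-zd$, where $B=\sum_jB_jz^j$, the form $B_0$ is block diagonal with respect to $V=\bigoplus A_a$, and $B_0(p_a(t))=P_a$.

Suppose that $B$ is block diagonal modulo $z^k$, $k\ge1$, and let $W$ be the off-diagonal part of $B_k$. The flatness equation $B\wedge B=z\,dB$ gives $[B_0(v),W(w)]=[B_0(w),W(v)]$ for all vector fields $v,w$. Taking $w=p_a(t)$ and looking at the block $(a,b)$, we get $W=[B_0,Y]$, where $Y_{ab}:=W(p_a(t))_{ab}$. So conjugation by $\Id+z^kY$ makes $B$ block diagonal modulo $z^{k+1}$.

In the limit the constant operators $P_a$ commute with the connection. Conjugating them back gives the $X_a$. After the first step we used only ring operations and differentiation, which proves the last claim.
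\end{proof}

\begin{proposition}\label{proposition:normal forms}
1. There is $R\in\mcG_+$ such that $R.M$ is a product $\prod_aM_a$, where $M_a$ is a flat F-manifold with algebra $A_a$ at the origin.\\
2. There is $R\in\mcG_+$ such that $R.M$ is constant if and only if there is a homomorphism of algebras $\rho\colon A\to\mcE(M)$ with $\sigma\rho=\Id$.
\end{proposition}
\begin{proof}
Any $X\in\mcE(M)$ satisfies $X=S^{-1}(X|_{t=0})S$. Suppose that $X|_{t=0}$ is the operator $b\circ_0$, for some $b\in A$. Then $X-b\circ_0$ contains only negative powers of $z$, so it vanishes. Since $X|_{z=0}$ is the multiplication by $Xe=b$, we conclude that $b\circ_t=b\circ_0$.

1. Put $R^{-1}:=\sum_a(X_a|_{t=0})P_a$. Then $R(X_a|_{t=0})R^{-1}=P_a$. By the observation above, $p_a\circ_t=P_a$ on $R.M$. Thus $(V\otimes K,\circ_t)$ is the direct product of the algebras $A_a\otimes K$. Since $\d_\beta\d_\gamma\d_\delta F^\alpha$ is symmetric in $\beta,\gamma,\delta$, the product on $A_a\otimes K$ depends only on the coordinates along $A_a$.

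2. Given $\rho$, define $R$ by $R^{-1}b:=(\rho(b)|_{t=0})e$. Then $R(\rho(b)|_{t=0})R^{-1}=b\circ_0$ for all $b$, so $R.M$ is constant. Conversely, for a constant flat F-manifold we can take $\rho(b)=b\circ_0$.
\end{proof}

\subsection{Flat F-manifolds with smooth spectrum}

The product $\circ_t$ makes $M$ an F-manifold in the sense of Hertling and Manin. The {\it spectrum} of an analytic F-manifold is the subspace $L\subset T^*M$ whose ring of functions is the algebra of vector fields. The fibre coordinate $\xi_\alpha$ corresponds to $\d_\alpha$. If $L$ is smooth, then $M$ is generically semisimple and $L$ is Lagrangian, because on its $i$-th sheet $\xi_\alpha dt^\alpha$ is the differential of the canonical coordinate $u^i$.

\begin{definition}
A flat F-manifold has smooth spectrum if, after a formal change of coordinates, its product is that of a germ of an analytic F-manifold whose spectrum is smooth.
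\end{definition}

This holds if $A$ is semisimple. For convergent $M$, it means that $(V\otimes K,\circ_t)$ is a regular ring. By \cite[Theorems~2.11 and~5.6]{Her02}, a germ of an F-manifold with smooth spectrum is a product of bases of semiuniversal unfoldings of isolated hypersurface singularities. Each such base carries a convergent conformal Frobenius structure, due to K.~Saito and M.~Saito \cite[Theorem~11.1]{Her02}. We call it a {\it Saito manifold}.

Consider a convergent Frobenius manifold with form $C$ and flat metric $\eta$, and let $\widetilde e\in V$ be invertible at the origin. The equation $d\widetilde t=C\widetilde e$ defines new coordinates, in which $(C,\eta)$ is a convergent Frobenius manifold with unit $\widetilde e$. This is a {\it Legendre transform} \cite[Appendix~B]{Dub96}. It has the same underlying F-manifold.

\begin{proposition}\label{proposition:Saito}
If $M$ has smooth spectrum, then there is $R\in\mcG$ such that $R.M$ is a product of Legendre transforms of Saito manifolds.
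\end{proposition}
\begin{proof}
Choose a formal isomorphism of F-manifolds $\varphi$ from $M$ to a product $M'$ of Saito manifolds. We claim that there is an invertible $Q\in\End(V)[[t,z]]$ intertwining $C-zd$ and $\varphi^*C'-zd$. Granting this, $\widetilde e:=Q|_{t=z=0}\,e$ generates $V$ as an $A'$-module, so it is invertible in $A'$. By Lemma~\ref{lemma:gauge}, the element $R:=Q|_{t=0}$ takes $M$ to the Legendre transform of $M'$ with unit $\widetilde e$, which is a product as required.

By Proposition~\ref{proposition:idempotents}, each of the two connections splits $V[[t,z]]$ into summands indexed by the points $(0,\xi^0)$ of $L$ over the origin. Let $\mcN$ be such a summand. Then $\mcN/z\mcN$ is free of rank $1$ over the completed local ring of $L$, with $\xi_\alpha$ acting as $D_\alpha$. It suffices to show that $\mcN$, with the operators $t^\alpha$, $D_\alpha$ and $z$, is determined up to isomorphism by $L$. Indeed, an isomorphism commuting with the $t^\alpha$ and $z$ is continuous, hence $K[[z]]$-linear.

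Replacing $D_\alpha$ by $D_\alpha-\xi^0_\alpha$, we assume $\xi^0=0$. Since $L$ is smooth and Lagrangian, for each $i$ we can choose $(x_i,y_i)$ equal to $(t^i,\xi_i)$ or to $(\xi_i,-t^i)$ so that $L$ is a graph $y_i=\d\Phi(x)/\d x_i$. The corresponding operators on $\mcN$ satisfy
$$
[\widehat x_i,\widehat x_j]=[\widehat y_i,\widehat y_j]=0,\qquad[\widehat y_i,\widehat x_j]=-z\delta_{ij},
$$
and they preserve the submodules $(t,z)^m\mcN$. Filtering by powers of $z$, we see that the $\widehat x_i$ are nilpotent on $\mcN/(t,z)^m\mcN$. So $\mcN$ is a $\mbC[[x,z]]$-module. It is $z$-adically complete, has no $z$-torsion, and is free of rank $1$ modulo $z$. Hence it is free on one generator $s$.

Write $\widehat y_is=f_i(x,z)s$. Then $\widehat y_i(hs)=(f_ih-z\,\d h/\d x_i)s$ for $h\in\mbC[[x,z]]$. As the $\widehat y_i$ commute, the form $\sum f_idx_i$ is closed, so $f_i=\d(\Phi+z\Phi_1)/\d x_i$ for some $\Phi_1(x,z)$ vanishing at $x=0$. With the generator $\exp(\Phi_1)s$, the module $\mcN$ becomes $\mbC[[x,z]]$ with $\widehat y_i=\d\Phi/\d x_i-z\,\d/\d x_i$. This depends only on $L$.
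\end{proof}

\section{F-cohomological field theories on curves of compact type}\label{section:compact type}

After recalling the facts that we need from \cite{ABLR23} and \cite{BRR26}, we show that the product decomposition of Proposition~\ref{proposition:normal forms} persists in all genera.

\subsection{F-CohFTs and the group action}\label{subsection:recollections}

We denote the marked points on $\oM_{g,n+1}$ by $x_0,\ldots,x_n$, the locus of curves of compact type by $\Mct_{g,n+1}$, and the map forgetting the last $m$ points by $\pi_m$, with $\pi:=\pi_1$. Cohomology has complex coefficients, and $[\beta]_d$ is the part of a class $\beta$ lying in $H^{2d}$.

\begin{definition}
An F-CohFT with unit $e\in V$ is a system of $S_n$-equivariant linear maps
$$
c_{g,n+1}\colon V^{\otimes n}\to V\otimes H^\even(\oM_{g,n+1}),\qquad 2g-1+n>0,
$$
with the following properties:
\begin{itemize}
\item[(i)] $c_{g,n+2}(v_1,\ldots,v_n,e)=\pi^*c_{g,n+1}(v_1,\ldots,v_n)$ and $c_{0,3}(v,e)=v$;
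\item[(ii)] the pullback of $c_{g_1+g_2,n+1}(v_1,\ldots,v_n)$ under the map gluing the last point of a curve in $\oM_{g_1,m+2}$ to the point $x_0$ of a curve in $\oM_{g_2,n-m+1}$ equals
$$
c_{g_1,m+2}\big(v_1,\ldots,v_m,c_{g_2,n-m+1}(v_{m+1},\ldots,v_n)\big).
$$
\end{itemize}
A ctF-CohFT \cite{BRR26} is defined in the same way with $\Mct$ in place of $\oM$.
\end{definition}

Every F-CohFT restricts to a ctF-CohFT. For both kinds of theory, the {\it formal shift}
$$
c^t_{g,n+1}(v_1,\ldots,v_n):=\sum_{m\ge0}\frac1{m!}\pi_{m*}c_{g,n+m+1}(v_1,\ldots,v_n,t^\alpha e_\alpha,\ldots,t^\alpha e_\alpha)
$$
is a theory of the same kind with coefficients in $K$, and
\begin{equation}\label{eq:shift}
\d_vc^t_{g,n+1}(v_1,\ldots,v_n)=\pi_*c^t_{g,n+2}(v_1,\ldots,v_n,v),\qquad v\in V.
\end{equation}
The product $\circ_t:=c^t_{0,3}$ defines a flat F-manifold $M$, and we say that $c$ is a theory {\it over} $M$. We call $G:=[c^t_{1,1}]_0\in V\otimes K$ its {\it genus one vector field} and $G_0:=G|_{t=0}$ its {\it genus one vector}. The degree $0$ part of $c$ is the F-CohFT
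\begin{equation}\label{eq:TFT}
[c_{g,n+1}(v_1,\ldots,v_n)]_0=G_0^g\circ_0v_1\circ_0\cdots\circ_0v_n.
\end{equation}

Constant matrices act on theories by change of basis. For $R\in\mcG_+$, the theory $R.c$ is a sum over stable rooted trees. One places $R(-\psi_0)$ at the output, $R^{-1}(\psi_i)$ at the inputs, and $(\Id-R^{-1}(\psi')R(-\psi''))/(\psi'+\psi'')$ at each edge, with $\psi'$ on the side of the root. Each vertex carries
$$
\sum_{m\ge0}\frac1{m!}\pi_{m*}c\big(\ldots,T(\psi),\ldots,T(\psi)\big),\qquad T(z):=z(e-R^{-1}(z)e).
$$
The composition is pushed forward and divided by the number of automorphisms of the tree (for this factor see \cite[Section~2.2]{BRR26}). This defines an action of $\mcG$ on both kinds of theory, compatible with restriction. The theory $R.c$ lies over $R.M$ and has genus one vector $R(0)G_0$ \cite[Section~4.2]{ABLR23}.

\begin{theorem}[{\cite[Theorem~A]{BRR26}}]\label{theorem:BRR}
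A ctF-CohFT with invertible genus one vector is obtained from its degree $0$ part by the action of an element of $\mcG_+$.
\end{theorem}

Suppose now that $A$ is semisimple, with canonical coordinates $u^i$ and primitive idempotents $\eps_i:=\d/\d u^i|_{t=0}$. We recall the construction of \cite[Sections~1.2 and~4.4]{ABLR23}. Put $U:=\diag(u^i)$ and $\widetilde\Psi:=(\d u^i/\d t^\alpha)$. Define $H=\diag(H_i)$ by requiring that $H(0)=\Id$ and that $-dH\cdot H^{-1}$ be the diagonal part of $d\widetilde\Psi\cdot\widetilde\Psi^{-1}$. Then $\Psi:=H\widetilde\Psi$ satisfies $d\Psi=[\Gamma,dU]\Psi$ for an off-diagonal matrix $\Gamma$. Choose a solution $\widehat R=\Id+\sum_{m\ge1}\widehat R_m(t)z^m$ of $z(d\widehat R+\widehat R[\Gamma,dU])=[\widehat R,dU]$. It satisfies
\begin{equation}\label{eq:recursion}
(\widehat R_{m+1})^i_j=(\widehat R_m)^i_i\,\Gamma^i_j-\frac{\d(\widehat R_m)^i_j}{\d u^i},\qquad i\ne j.
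\end{equation}
The element $R_M:=\Psi^{-1}(0)\widehat R^{-1}(-z,0)\in\mcG$ takes the product of $N$ one-dimensional flat F-manifolds to $M$.

For $w\in\mbC^N$, let $c^{M,w}$ be the result of applying $R_M$ to the direct sum of the $N$ theories of rank $1$ whose classes in genus $g$ are the constants $(w^i)^g$. This is the F-CohFT denoted by $c^{\overline F,w}$ in \cite{ABLR23}. By \cite[Proposition~4.11]{ABLR23}, its genus one vector field is
\begin{equation}\label{eq:genus one}
G=\sum_iw^iH_i^{-2}\frac{\d}{\d u^i}.
\end{equation}

\subsection{A relation from the universal Jacobian}

Let $n\ge1$, and let $J\to\Mct_{g,n+1}$ be the universal Jacobian, a principally polarized abelian scheme of relative dimension $g$. Let $\ell$ be the first Chern class of the rigidified Poincar\'e bundle on the fibre square of $J$. The Abel--Jacobi sections $[x_i-x_0]$ extend from smooth curves to curves of compact type, and both $J$ and these sections are compatible with forgetting other points. Define
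$$
\Theta:=\big([x_{n+1}-x_0],[x_1-x_0]\big)^*\ell\in H^2(\Mct_{g,n+2}).
$$
Let $\Delta_i\subset\Mct_{g,n+2}$ be the section of $\pi$ given by $x_i$. The second part of the next lemma uses the weights of the multiplication maps on an abelian scheme \cite{DM91}, a familiar source of relations on compact type \cite{Hai13}.

\begin{lemma}\label{lemma:Jacobian}
1. For a suitable choice of the sign of $\ell$, we have
$$
\Theta=\Delta_1-\Delta_0+\pi^*\theta+\sum_Ym_YY,
$$
where $\theta\in H^2(\Mct_{g,n+1})$, $m_Y\in\mbQ$, and $Y$ runs over the components of the preimages under $\pi$ of the boundary divisors.\\
2. On $\Mct_{g,n+k+1}$, let $\Theta_j$, $1\le j\le k$, be the pullback of the class $\Theta$ from $\Mct_{g,n+j+1}$. If $k>2g$, then $\Theta_1\cdots\Theta_k=0$.
\end{lemma}
\begin{proof}
1. By the autoduality of the Jacobian, the line bundle defining $\Theta$ restricts to $\mcO(\pm(x_1-x_0))$ on every smooth fibre of $\pi$. Over $\cM_{g,n+1}$ it therefore differs from $\mcO(\pm(\Delta_1-\Delta_0))$ by the pullback of a line bundle, which we extend to $\Mct_{g,n+1}$. What remains is a divisor supported over the boundary.

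2. The product is a pullback of the class $\mu:=\prod_j\ell(a_j,b)$ on the fibre power $J^k\times J$ with coordinates $(a_1,\ldots,a_k,b)$. Since $\ell$ is additive in $b$, the map $b\mapsto2b$ multiplies $\mu$ by $2^k$. The same map acts by $2^i$ on the $i$-th cohomology of the fibres of $J^k\times J\to J^k$, and $0\le i\le2g$. By the Leray spectral sequence, it has no other eigenvalues on $H^*(J^k\times J)$. So $\mu=0$.
\end{proof}

\subsection{Decomposition of ctF-CohFTs}

\begin{theorem}\label{theorem:decomposition}
A ctF-CohFT over a product $\prod_aM_a$ is a direct sum of ctF-CohFTs over the $M_a$. Consequently, for any flat F-manifold $M$, with $R$ and $M_a$ as in Part 1 of Proposition~\ref{proposition:normal forms}, the map $(c^a)\mapsto R^{-1}.\bigoplus_ac^a$ is a bijection from tuples of ctF-CohFTs over the $M_a$ to ctF-CohFTs over $M$.
\end{theorem}
\begin{proof}
Let $V=\bigoplus V_a$ be the decomposition given by the product, and let $p_a$ be the unit of $M_a$. The operator $p_a\circ_t$ is the projection onto $V_a$. Consider the classes
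$$
\beta=\big\langle\omega,c^t_{g,n+1}(v_1,\ldots,v_n)\big\rangle,\qquad\omega\in V_{a_0}^*,\quad v_i\in V_{a_i}.
$$
Call $\beta$ {\it mixed} if $a_0,\ldots,a_n$ are not all equal. We must show that mixed classes vanish; the remaining ones then satisfy the axioms on each $V_a$ separately, with unit $p_a$. We prove that $[\beta]_d=0$ for all mixed $\beta$, for all $g$ and $n$ at once, by induction on $d\ge0$.

Assume the claim in degrees less than $d$. By symmetry we may suppose $a_1\ne a_0$. Put $p:=p_{a_1}$, and let $\beta^{(k)}$ be obtained from $\beta$ by adding $k$ inputs equal to $p$. We claim that
\begin{equation}\label{eq:step}
\pi_*\big(\Theta\cdot[\beta^{(1)}]_d\big)=[\beta]_d.
\end{equation}
We use the expression for $\Theta$ in Lemma~\ref{lemma:Jacobian}. The gluing axiom gives $\pi_*(\Delta_1\beta^{(1)})=\beta$, because $p\circ_tv_1=v_1$. It gives $\pi_*(\Delta_0\beta^{(1)})=0$, because $\omega$ vanishes on $V_{a_1}$. By \eqref{eq:shift}, we have $\pi_*(\pi^*\theta\cdot\beta^{(1)})=\theta\,\d_p\beta$, whose part of degree $d$ is $\theta\,\d_p[\beta]_{d-1}=0$.

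Next, let $Y$ lie over the boundary divisor with gluing map $\iota$. Summing over bases of the $V_a$ at the node, we write $\iota^*\beta=\sum\beta'\otimes\beta''$. In each term, at least one of $\beta',\beta''$ is mixed. By the gluing axiom and \eqref{eq:shift}, the class $\pi_*(Y\beta^{(1)})$ is a multiple of
$$
\iota_*\sum\d_p\beta'\otimes\beta''\qquad\text{or}\qquad\iota_*\sum\beta'\otimes\d_p\beta'',
$$
according to the component that carries the last point. As $\iota_*$ raises the degree by one, the part of degree $d$ involves only parts of $\beta'$ and $\beta''$ of degree less than $d$. So it vanishes, and \eqref{eq:step} is proved.

Equation \eqref{eq:step} holds equally with any $\beta^{(j)}$ in place of $\beta$. Taking $k=2g+1$ and using the projection formula, we obtain
$$
[\beta]_d=\pi_{k*}\big(\Theta_1\cdots\Theta_k\cdot[\beta^{(k)}]_d\big),
$$
which is zero by Part 2 of Lemma~\ref{lemma:Jacobian}.
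\end{proof}

In a theory $b$ of rank $1$, the classes of genus $0$ are equal to $1$, and those of genus $g\ge1$ are pullbacks of the single class $b_{g,1}$.

\begin{corollary}\label{corollary:semisimple}
Let $A$ be semisimple. Every ctF-CohFT over $M$ has the form $R_M.\bigoplus_{i=1}^Nb^i$ for unique ctF-CohFTs $b^i$ of rank $1$. Its genus one vector field is given by \eqref{eq:genus one}, with $w^i=b^i_{1,1}$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{theorem:decomposition}. Since $H^*(\Mct_{1,1})=\mbC$, the theory agrees with $c^{M,w}$ in genera $0$ and $1$.
\end{proof}

For invertible $G_0$, formula \eqref{eq:genus one} was obtained in \cite{BRR26}. Applied at the generic point, it constrains theories that are not semisimple at the origin.

\begin{lemma}\label{lemma:line}
Suppose that $(V\otimes K,\circ_t)$ is an integral domain. Let $G$ and $\widetilde G\ne0$ be the genus one vector fields of two ctF-CohFTs over $M$. Then $G\in\mbC\widetilde G$.
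\end{lemma}
\begin{proof}
Let $\Bbbk$ be an algebraic closure of the fraction field of $K$. The derivations $\d_\alpha$ extend uniquely to $\Bbbk$, and their common kernel is $\mbC$. The algebra $(V\otimes\Bbbk,\circ_t)$ is obtained from a field of characteristic $0$ by extension of scalars. So it is semisimple, and the nonzero elements of $V\otimes K$ are invertible in it. Let $G^i,\widetilde G^i\in\Bbbk$ be the coordinates of $G,\widetilde G$ in its basis of idempotents. All the $\widetilde G^i$ are nonzero.

Regard the formal shifts of the two theories as ctF-CohFTs over the field $\Bbbk$. The axioms are defined over $\mbQ$ and $\Bbbk$ is abstractly isomorphic to $\mbC$, so Corollary~\ref{corollary:semisimple} applies to them. By \eqref{eq:shift}, a further shift by $\tau$ amounts to applying the ring homomorphism $\exp(\tau^\alpha\d_\alpha)\colon\Bbbk\to\Bbbk[[\tau]]$. Formula \eqref{eq:genus one} therefore reads
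$$
\exp(\tau^\alpha\d_\alpha)G^i=h_i(\tau)G^i,\qquad\exp(\tau^\alpha\d_\alpha)\widetilde G^i=h_i(\tau)\widetilde G^i,
$$
where $h_i$ depends only on the common genus $0$ part. Hence $\lambda:=G^1/\widetilde G^1$ lies in $\mbC$. The element $G-\lambda\widetilde G\in V\otimes K$ is not invertible in $V\otimes\Bbbk$, so it is zero.
\end{proof}

\section{Construction of F-CohFTs from non-semisimple flat F-manifolds}\label{section:existence}

We now turn to existence on the whole of $\oM_{g,n+1}$. Call a vector $G_0\in A$ {\it admissible} if it is the genus one vector of an F-CohFT over $M$. The zero vector is admissible: any $M$ determines classes in genus $0$ \cite{Get95}, and we can set all the other classes to zero. Multiplying $c_{g,n+1}$ by $\lambda^g$ shows that multiples of admissible vectors are admissible.

\subsection{The case of a smooth spectrum}

We need some facts about CohFTs with unit; see \cite{Giv01,Tel12}, and \cite[Sections~3.1 and~3.2]{Jan18} for a summary. A {\it convergent CohFT} on a Frobenius manifold is a holomorphic family $\Omega^t$ of CohFTs satisfying \eqref{eq:shift}, whose degree $0$ part $\omega^t$ is given by the tangent Frobenius algebras. We write $*$ for Givental's action of symplectic elements of $\mcG_+$ on CohFTs, a sum over all stable graphs \cite[Section~2]{PPZ15}.

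On the semisimple locus, let $f_i$ be a local orthonormal frame of eigenvectors of $C$, with eigenvalues $du^i$ and projectors $\Pi_i$. An {\it $R$-matrix} is a holomorphic family of symplectic elements $R_t\in\mcG_+$ such that the vectors $R_tf_i\exp(u^i/z)$ are annihilated by $C-zd$. We use the following statements.
\begin{itemize}
\item[(R1)] Locally, two $R$-matrices differ by a right factor $\sum_id_i(z)\Pi_i$, where the $d_i$ do not depend on $t$. A conformal Frobenius manifold has exactly one homogeneous $R$-matrix near each semisimple point.
\item[(R2)] On the semisimple locus, $R_t\mapsto R_t*\omega^t$ is a bijection from $R$-matrices to convergent CohFTs.
\item[(R3)] Near a point where the F-manifold is of type $A_2\times A_1^{N-2}$, a convergent CohFT exists \cite[Theorem~3.4.1]{Jan18}.
\end{itemize}
For Saito manifolds and at the level of ancestor potentials, the next statement is the theorem of \cite{Mil14}.

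\begin{proposition}\label{proposition:CohFT}
Every Legendre transform of a Saito manifold is the genus $0$ part of a CohFT with unit.
\end{proposition}
\begin{proof}
Represent the germ on a small ball, and let $\Sigma$ be the non-semisimple locus. By its uniqueness, the homogeneous $R$-matrix $R_t$ of the Saito manifold is single-valued off $\Sigma$. The definition of an $R$-matrix involves only $C$ and $\eta$, so $R_t$ is also an $R$-matrix for the Legendre transform. By (R2), it gives a convergent CohFT $\Omega^t=R_t*\omega^t$ on the complement of $\Sigma$ in the Legendre transform.

Outside a subset of codimension $2$ in the ball, the points of $\Sigma$ are of type $A_2\times A_1^{N-2}$. Near such a point $t_0$, choose a convergent CohFT $\widetilde\Omega^t$ by (R3). Off $\Sigma$, it equals $\widetilde R_t*\omega^t$ for a unique, hence single-valued, $R$-matrix $\widetilde R_t$. By (R1), we have $R_t=\widetilde R_t\sum d_i\Pi_i$. A loop around $\Sigma$ exchanges the two projectors of the factor $A_2$, say $\Pi_1$ and $\Pi_2$. Therefore $d_1=d_2$, and
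\begin{equation}\label{eq:ratio}
R_t\widetilde R_t^{-1}=d_1\widetilde R_t(\Pi_1+\Pi_2)\widetilde R_t^{-1}+\sum_{i\ge3}d_i\widetilde R_t\Pi_i\widetilde R_t^{-1}.
\end{equation}

In the frame $\widetilde R_tf_i$, a horizontal endomorphism satisfies $z\,dX^i_j=(du^i-du^j)X^i_j$. Considering the lowest power of $z$, we see that it is diagonal. In particular, a horizontal idempotent is determined by its value at $z=0$. So the idempotents on the right-hand side of \eqref{eq:ratio} are those given by Proposition~\ref{proposition:idempotents} for the germ at $t_0$. They are holomorphic near $t_0$. The same then holds for $R_t\widetilde R_t^{-1}$ and for $\Omega^t=(R_t\widetilde R_t^{-1})*\widetilde\Omega^t$.

By Hartogs' theorem, each class of $\Omega^t$ extends to the whole ball. The axioms and equation \eqref{eq:shift} persist by continuity. Thus $\Omega^0$ is a CohFT whose formal shift is the Taylor series of $\Omega^t$.
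\end{proof}

Let $\Soc(A)$ be the socle of $A$, that is, the annihilator of the ideal of nilpotent elements.

\begin{theorem}\label{theorem:smooth}
Let $M$ be a flat F-manifold with smooth spectrum, and let $G_0\in A$. There exists an F-CohFT over $M$ with genus one vector $G_0$ if and only if $G_0\in\Soc(A)$. The same condition is necessary and sufficient for a ctF-CohFT to exist.
\end{theorem}
\begin{proof}
The statement is invariant under $\mcG$. By Proposition~\ref{proposition:Saito}, we may assume that $M$ is a product of Legendre transforms of Saito manifolds. A direct sum of F-CohFTs over the factors is an F-CohFT over $M$. Conversely, by Theorem~\ref{theorem:decomposition}, a ctF-CohFT over $M$ is a direct sum of ctF-CohFTs over the factors. So we may assume that there is a single factor.

Then $A$ is a local Frobenius algebra, and $\Soc(A)$ is a line. Take the CohFT of Proposition~\ref{proposition:CohFT} and raise one index with $\eta$. We obtain an F-CohFT whose genus one vector $\widetilde G_0$ satisfies $\eta(\widetilde G_0,v)=\tr(v\circ_0)$, by the gluing axiom at a nonseparating node. This vector is nonzero, since $\eta(\widetilde G_0,e)=N$. For nilpotent $x$ we have $\eta(\widetilde G_0\circ_0x,v)=\tr((x\circ_0v)\circ_0)=0$ for all $v$. Hence $\widetilde G_0$ spans $\Soc(A)$, and all vectors of the socle are admissible.

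For the converse, note that $(V\otimes K,\circ_t)$ is a regular local ring, hence an integral domain. By Lemma~\ref{lemma:line}, the genus one vector of any ctF-CohFT over $M$ is a multiple of $\widetilde G_0$.
\end{proof}

\subsubsection{Example: dimension two}

In suitable flat coordinates, a two-dimensional flat F-manifold that is not semisimple at the origin has the vector potential
$$
F^1=\frac{(t^1)^2}2+f(t^2),\qquad F^2=t^1t^2+h(t^2),
$$
where $f$ and $h$ are arbitrary series vanishing to order at least $3$. Suppose that they converge. The spectrum is given by $\xi_1=1$ and $\xi_2^2=f''+h''\xi_2$, so it is smooth under the generic condition $f'''(0)\ne0$. The admissible vectors are then exactly the multiples of $e_2$.

\subsection{Arbitrary flat F-manifolds}

We now give the exact hypothesis under which the conclusion of \cite[Theorem~4.9]{ABLR23} holds.

\begin{theorem}\label{theorem:arbitrary}
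Let $M$ be any flat F-manifold.\\
1. The following conditions are equivalent:
\begin{itemize}
\item[(a)] every vector in $A$ is admissible;
\item[(b)] some ctF-CohFT over $M$ has an invertible genus one vector;
\item[(c)] the map $\sigma\colon\mcE(M)\to A$ has a section that is a homomorphism of algebras.
\end{itemize}
2. Let $M_a$ be the factors given by Proposition~\ref{proposition:normal forms}. Suppose that each component $P_aG_0$ of a vector $G_0$ is zero or invertible in $A_a$. Then $G_0$ is admissible if and only if $M_a$ satisfies {\rm(c)} whenever $P_aG_0\ne0$.
\end{theorem}
\begin{proof}
1. Clearly (a) implies (b). The theory \eqref{eq:TFT} lies over the constant flat F-manifold with algebra $A$. So Theorem~\ref{theorem:BRR} and Part 2 of Proposition~\ref{proposition:normal forms} show that (b) implies (c). If (c) holds, then $R.M$ is constant for some $R\in\mcG_+$. Applying $R^{-1}$ to the theory \eqref{eq:TFT}, with any $G_0$, we get (a).

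2. If $G_0$ is admissible, then by Theorem~\ref{theorem:decomposition} each $P_aG_0$ is the genus one vector of a ctF-CohFT over $M_a$, and Part 1 applies. Conversely, under the stated condition each $P_aG_0$ is admissible for $M_a$. We take the direct sum of the corresponding F-CohFTs and transform it back to $M$.
\end{proof}

Condition (c) holds for flat F-manifolds that are neither constant nor semisimple at any point. For example, take $A=\mbC[x]/(x^3)$ and $R=\Id+zR_1$, where $R_1(x^2)=1$ and $R_1(1)=R_1(x)=0$. The transform of the theory \eqref{eq:TFT} by $R$ satisfies $\int_{\oM_{0,4}}c_{0,4}(x,x,x)=3x\ne0$.

\section{Reconstruction of homogeneous F-CohFTs}\label{section:homogeneous}

In this section, $A$ is semisimple and $M$ is homogeneous, with Euler vector field
$$
E=\sum_\alpha\big((1-q_\alpha)t^\alpha+E_0^\alpha\big)\d_\alpha.
$$
Put $\sfq:=\diag(q_\alpha)$ and $E_0:=E_0^\alpha e_\alpha$. Let $\Deg$ act on $H^{2d}$ as multiplication by $d$. A theory over $M$ is {\it homogeneous of conformal dimension} $\gamma$ if
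\begin{multline}\label{eq:homogeneity}
\Deg c_{g,n+1}(v_1,\ldots,v_n)+\pi_*c_{g,n+2}(v_1,\ldots,v_n,E_0)=\\
=(\gamma g-\sfq)\,c_{g,n+1}(v_1,\ldots,v_n)+\sum_ic_{g,n+1}(v_1,\ldots,\sfq v_i,\ldots,v_n).
\end{multline}
By \cite[Propositions~1.14 and~1.16]{ABLR23}, we have $E(H_i)=\delta_iH_i$ for some $\delta_i\in\mbC$, and there is a unique homogeneous choice of $\widehat R$, which we now fix. Put
$$
s_i:=\gamma+2\delta_i.
$$
By \cite[Theorem~4.10]{ABLR23}, the F-CohFT $c^{M,w}$ is homogeneous of conformal dimension $\gamma$ if $w^i=0$ whenever $s_i\ne0$. For $w=0$ this holds for every $\gamma$, since the theory vanishes in positive genus.

\subsection{Uniqueness on compact type}

We first bound the degrees that can occur.

\begin{lemma}\label{lemma:dimension}
For $g\ge1$ and $k>4g-4$, we have $H^k(\Mct_{g,1})=0$.
\end{lemma}
\begin{proof}
By \cite{Har86}, the cohomology of $\cM_{h,m}$, $m\ge1$, vanishes above degree $4h-4+m$ for $h\ge1$, and above degree $m-3$ for $h=0$. Moreover, $H^{4h-3}(\cM_{h,1})=0$. This is clear for $h=1$ and is proved in \cite{CFP12} for $h\ge2$.

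Stratify $\Mct_{g,1}$ by dual trees. Consider a tree with $l$ edges, $n_0$ vertices of genus $0$, and $n_1$ vertices of valence $1$. Through the Gysin sequences, its stratum contributes only in degrees at most
$$
2l+\sum_v\big(4g(v)-4+n(v)\big)+n_0-n_1=4g-3+n_0-n_1,
$$
where $n(v)$ is the valence. In the rooted tree, every vertex of genus $0$ has at least two children, and the vertices without children have valence $1$. Hence $n_1\ge n_0+1$.
\end{proof}

\begin{theorem}\label{theorem:homogeneous}
Let $c$ be a homogeneous ctF-CohFT over $M$ of conformal dimension $\gamma$, with genus one vector $\sum w^i\eps_i$.\\
1. We have $w^i=0$ whenever $s_i\ne0$.\\
2. If no $s_i$ lies in $\mbQ\cap(0,2)$, then $c$ is the restriction of $c^{M,w}$ to compact type.\\
3. More generally, let $I\subset V$ be a subspace such that $I\otimes K$ is an ideal for $\circ_t$ and $c_{g,1}\in I\otimes H^*(\Mct_{g,1})$ for all $g\ge1$. Then the conclusion of Part 2 holds as soon as $s_i\notin\mbQ\cap(0,2)$ for those $i$ with $\eps_i\in I$.
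\end{theorem}

The hypothesis of Part 2 always holds for $\gamma=-2\delta_l$, where $\delta_l$ has the largest real part among the $\delta_i$.

\begin{proof}
Write $c=R_M.\bigoplus b^i$ as in Corollary~\ref{corollary:semisimple}. Let $\widetilde w^i:=w^i$ if $s_i=0$, and $\widetilde w^i:=0$ otherwise. Then $\widetilde c:=c^{M,\widetilde w}$ is homogeneous of conformal dimension $\gamma$. If $c=\widetilde c$ on compact type, all three claims hold. Otherwise, let $g\ge1$ be the least genus for which the classes
$$
\beta_i:=b^i_{g,1}-(\widetilde w^i)^g\in H^\even(\Mct_{g,1})
$$
are not all zero, and let $d$ be the least degree for which some $[\beta_i]_d$ is nonzero.

Compare the sums over trees for $c$ and $\widetilde c$ in genus $g$. Trees without a vertex of genus $g$ contribute equally to both. In any other tree, the remaining vertices have genus $0$, and the contribution is linear in the classes $b^i_{g,1}$. These are pulled back by the map forgetting all inputs, which contracts the rational components. Therefore
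\begin{equation}\label{eq:difference}
c_{g,n+1}-\widetilde c_{g,n+1}=\sum_i\pi_n^*\beta_i\cdot Z^i_n,
\end{equation}
where $Z^i_n$ is the contribution to $c^{M,e_i}_{g,n+1}$ of the trees with a vertex of genus $g$.

The classes $Z^i_n$ and $c^{M,e_i}_{g,n+1}$ agree over $\cM_{g,1}$, and $c^{M,e_i}$ is homogeneous of conformal dimension $-2\delta_i$. Taking $n=0$ and degree $0$ in \eqref{eq:homogeneity}, we find
$$
[Z^i_0]_0=\eps_i,\qquad[\pi_*Z^i_1(E_0)]_0=(-2\delta_ig-\sfq)\eps_i.
$$
Now subtract the equations \eqref{eq:homogeneity} with $n=0$ for $c$ and $\widetilde c$, and take the part of degree $d$. By \eqref{eq:difference} and the projection formula,
$$
\sum_i[\beta_i]_d\,(d-2\delta_ig-\sfq)\eps_i=\sum_i[\beta_i]_d\,(\gamma g-\sfq)\eps_i.
$$
So $s_i=d/g$ for every $i$ with $[\beta_i]_d\ne0$. If $d=0$, then such an $i$ has $s_i=0$ and $\widetilde w^i=w^i$, and \eqref{eq:TFT} gives $[\beta_i]_0=0$, a contradiction. By Lemma~\ref{lemma:dimension}, we conclude that $0<d\le2g-2$. In particular $g\ge2$, so $w=\widetilde w$, which proves Part 1. Also $s_i=d/g\in\mbQ\cap(0,2)$, which proves Part 2.

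For Part 3, it remains to show that $[\beta_i]_d\ne0$ implies $\eps_i\in I$. The ideal $I$ is spanned by some idempotents $\eps_j$, $j\in\Lambda$. Since $[c_{g,1}-\widetilde c_{g,1}]_d=\sum[\beta_i]_d\,\eps_i$, it is enough to check that $\widetilde c_{g,1}$ takes values in $I$.

Let $I_0$ be the span of the $e_j$, $j\in\Lambda$. As $I\otimes K$ is an ideal, $\Psi$ maps it onto $I_0\otimes K$. Hence $d\Psi\cdot\Psi^{-1}$ preserves $I_0$, that is, $\Gamma^i_j=0$ for $i\notin\Lambda$ and $j\in\Lambda$. By \eqref{eq:recursion}, $\widehat R$ preserves $I_0$, and so do all the leg and edge operators built from it. We also have $w\in I_0$, because $c_{1,1}\in I$. Thus the output of a vertex lies in $I_0$ whenever the vertex has positive genus or has an input in $I_0$. Every tree of genus $g\ge1$ therefore has its output in $I_0$. Applying $\Psi^{-1}(0)$ completes the proof.
\end{proof}

\subsubsection{Example: extended $r$-spin theory in all genera}

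For $r\ge2$, Buryak and Rossi \cite[Theorem~3.9]{BR21} constructed an F-CohFT $c^{r,\mathrm{ext}}$ of rank $r$. It is homogeneous with
$$
q_\alpha=\frac{\alpha-1}r,\qquad E_0=0,\qquad\gamma=\frac{2(r-1)}r.
$$
Its components with output $e_\alpha$, $\alpha<r$, are products of $\lambda_g$ with Witten's $r$-spin class, and they vanish if one of the inputs is $e_r$. Since $q_\alpha<1$, the shift $c^{r,\mathrm{ext},\tau}$ to any $\tau\in\mbC^r$ is given by finite sums. It is homogeneous of the same conformal dimension.

\begin{corollary}\label{corollary:spin}
Let $\tau$ be a semisimple point, $M_\tau$ the flat F-manifold around $\tau$, and $\sum w^i\eps_i$ the genus one vector of $c^{r,\mathrm{ext},\tau}$. Then $c^{r,\mathrm{ext},\tau}=c^{M_\tau,w}$ on $\Mct_{g,n+1}$ for all $g$ and $n$.
\end{corollary}
\begin{proof}
For $g\ge1$, the class $\lambda_g$ vanishes on the moduli space of principally polarized abelian varieties \cite{vdG99}, hence on compact type. So $I:=\mbC e_r$ satisfies the conditions in Part 3 of Theorem~\ref{theorem:homogeneous}. Write $e_r\circ_te_r=fe_r$. Then $E(f)=q_rf$, and $e_r/f$ is an idempotent vector field, say $\d/\d u^r$. Thus $\widetilde\Psi e_r=fe_r$, and the last diagonal entry of $d\widetilde\Psi\cdot\widetilde\Psi^{-1}$ is $df/f$. It follows that $H_r$ is proportional to $1/f$. So $\delta_r=-q_r$ and $s_r=0$.
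\end{proof}

For $r=2$ this is the equality expected in \cite[Section~4.4.1]{ABLR23}. That case is also within reach of the computation of the extended direction in \cite{BRR26}, because the only other basis vector is the unit. For $r\ge3$, the corollary determines in addition the classes with inputs $e_2,\ldots,e_{r-1}$. Since shifting lowers degrees, it also gives tautological relations on compact type: in the component of $c^{M_\tau,w}_{g,n+1}(e_{\alpha_1},\ldots,e_{\alpha_n})$ along $e_{\alpha_0}$, the parts of degree greater than $\gamma g+\sum_{i\ge1}q_{\alpha_i}-q_{\alpha_0}$ vanish.

\medskip

We close with the two questions that we have not settled. The first concerns existence. If a local factor $M_a$ has a singular spectrum and fails condition (c), then by Theorem~\ref{theorem:arbitrary} its admissible vectors are nilpotent. If its spectrum is reduced and irreducible, they lie on a line by Lemma~\ref{lemma:line}. We do not have a general criterion for a nonzero one to exist.

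The second concerns uniqueness. By Corollary~\ref{corollary:semisimple} and Theorem~\ref{theorem:BRR}, all that remains of the classification of semisimple ctF-CohFTs is the case of rank $1$ with $b_{1,1}=0$. We do not know whether such a theory can be nonzero in positive genus. The obvious candidate $\lambda_g$ vanishes on compact type. If there is no such theory, then every semisimple ctF-CohFT is a Givental transform of its degree $0$ part, and the condition on the $s_i$ in Theorem~\ref{theorem:homogeneous} can be dropped.

\end{document}
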